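\documentclass{amsart}

\usepackage[all]{xy}
\usepackage{amsthm, amssymb, amsmath}

\newcommand{\mZ}{\mathbb Z}
\newcommand{\g}{\Gamma}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\vc}{\mathcal{VC}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\Kr}{Kr}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Cent}{Cent}

\theoremstyle{plain}
\newtheorem{Cor}{Corollary}
\newtheorem*{main}{Main Theorem}

\newcommand{\claim}[2]{\par\vskip 10pt\noindent{\bf #1:} {\it #2}\par\vskip 6pt}
\newcommand{\rem}[1]{\par\vskip 5pt\noindent{\bf #1}}

\begin{document}

\title[Waldhausen Nil-groups without acylindricity]
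{Splitting formulas for Waldhausen Nil-groups without acylindricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We express the Waldhausen Nil-groups of an amalgamation $G_1*_HG_2$ as a direct sum of Farrell Nil-groups, one for each orbit of oriented axes in the Bass-Serre tree. Such a formula was known for acylindrical amalgamations. We prove it, for all rings and in all degrees, under a local condition on the action. The condition holds for arbitrary $G_1,G_2$ when $H$ is virtually nilpotent, virtually polycyclic, metabelian, or solvable and linear. We also show that the $K$-theoretic Farrell-Jones conjecture is inherited by graphs of groups with such edge groups.
\end{abstract}

\maketitle

\section{Introduction}

For an amalgamation $\g=G_1*_HG_2$ and a ring $R$, the $K$-groups of $RH$, $RG_1$, $RG_2$ and $R\g$ need not fit into a Mayer-Vietoris sequence. Waldhausen \cite{W} showed that they do once a direct summand
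$$Nil^W_n(RH;R[G_1-H],R[G_2-H])$$
is removed from $K_n(R\g)$. (We index this summand by the degree of the $K$-group containing it; it is also written $\widetilde{Nil}_{n-1}$.) If $T$ is the Bass-Serre tree, the summand is the cokernel of the split injective assembly map
$$H_n^\g(T;\mathbf K_R)\longrightarrow H_n^\g(*;\mathbf K_R)=K_n(R\g),$$
see \cite[Lemma 7]{D}. This cokernel is defined for any action on a tree. One would like to compute it in terms of the simpler Farrell Nil-groups $NK_n(RF,\alpha)$, the cokernels of the maps $K_n(RF)\to K_n(RF_\alpha[t])$ into twisted polynomial rings.

The question is closely tied to the Farrell-Jones conjecture. We say that a group $G$ {\it satisfies FJ} if $H_*^G(E_{\vc}G;\mathbf K_\A)\to H_*^G(*;\mathbf K_\A)$ is an isomorphism for every additive category $\A$ with $G$-action \cite{BR}, where $\vc$ is the family of virtually cyclic subgroups. Lafont and Ortiz \cite{LO} split the Waldhausen Nil-groups into Nil-groups of virtually cyclic subgroups when the amalgamation is acylindrical and the conjecture holds for $\g$, $G_1$ and $G_2$. Knopf \cite{Kn} removed the second assumption, and proved that FJ passes from the vertex stabilizers of an acylindrical action to the whole group. Her theorem is still the tool used in recent work such as \cite{GP}. On the algebraic side, Davis, Khan and Ranicki \cite{DKR} identified the Waldhausen Nil-group with a Farrell Nil-group when $H$ has index two in both factors (see also \cite{DQR}). Vogel \cite{V} decomposed the Nil-groups of a direct sum of bimodules according to cyclic words; his summands are again Nil-groups of general bimodules.

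Acylindricity is restrictive. It can fail when $H$ is infinite cyclic, and then the stabilizers of longer and longer segments of a line may shrink forever. Our aim is a formula that covers such actions while assuming nothing about $G_1$ and $G_2$. We need some terminology. Let $\g$ act on a simplicial tree $T$, always without inversions.

An oriented line $\ell\subset T$ is an {\it axis} if some element of $\g$ translates it non-trivially. The stabilizer of the oriented line is then $F_\ell\rtimes_{\alpha_\ell}\langle t_\ell\rangle$, where $F_\ell$ is the pointwise stabilizer and $t_\ell$ translates $\ell$ backwards by the least possible distance. The two orientations of a line count as different axes.

An oriented line $\ell$ is a {\it pseudo-axis} if, for some $p\geq1$, each finite segment of $\ell$ is slid $p$ steps forward along $\ell$ by some element of $\g$. The element may depend on the segment. The least such $p$ is the {\it period}. For a segment $\sigma\subset\ell$, let $\g_\sigma$ be its pointwise stabilizer, and let $S_\sigma$ be the subgroup generated by the elements that slide $\sigma$ forward by the period. These elements form a coset of $\g_\sigma$, so $\g_\sigma\leq S_\sigma$.

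Finally, a group is {\it equationally Noetherian} if every system of equations over it, in finitely many variables, is equivalent to a finite subsystem. We call a group {\it tame} if all its finitely generated subgroups are virtually solvable and equationally Noetherian. Locally finite, nilpotent, polycyclic and metabelian groups are tame. So are solvable linear groups, and finite extensions of tame groups; see \cite{Br}, \cite{BMR1}, \cite{BMR2}.

\begin{main}
Let $\g$ act on a tree $T$, and let $\cL$ be a set of representatives for the orbits of oriented axes. Assume that every pseudo-axis contains a segment $\sigma$ such that, for some normal subgroup $C$ of $S_\sigma$ contained in $\g_\sigma$, either
\begin{enumerate}
\item[(a)] $\g_\sigma/C$ is tame, or
\item[(b)] $S_\sigma/C$ satisfies FJ.
\end{enumerate}
Then for every ring $R$ and every $n\in\mZ$,
$$K_n(R\g)\cong H_n^\g(T;\mathbf K_R)\oplus\bigoplus_{\ell\in\cL}NK_n(RF_\ell,\alpha_\ell),$$
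the first summand being included by the assembly map. In particular, for $\g=G_1*_HG_2$ acting on its Bass-Serre tree, we have
$$Nil^W_n(RH;R[G_1-H],R[G_2-H])\cong\bigoplus_{\ell\in\cL}NK_n(RF_\ell,\alpha_\ell)$$
in each of the following cases:
\begin{enumerate}
\item $H$ is tame;
\item every line in $T$ has the same pointwise stabilizer as one of its finite segments;
\item $\g$ satisfies FJ.
\end{enumerate}
\end{main}

\rem{Remarks: (1)} Acylindrical amalgamations fall under case (2), since long segments have finite stabilizers. The virtually cyclic groups in the formula of Lafont and Ortiz are the stabilizers of unoriented axes. Such a group accounts for one element of $\cL$ if it surjects onto $D_\infty$, and for two otherwise. So the theorem contains the splitting formulas of \cite{LO} and \cite[Theorem B]{Kn}.

\rem{(2)} Cases (1) and (2) involve no Farrell-Jones hypothesis, and they are the main point. Case (3) is much easier, and follows from {\bf Claim 5} below. Case (2) requires neither finite stabilizers nor a bound on the length of the segment. For example, it applies if there is a linear representation $\rho$ of $\g$ such that, in each $G_i$, the subgroup $H$ is the preimage of a Zariski closed set. Indeed, the stabilizers of growing segments through an edge $e$ are then the preimages in $\g_e$ of a descending chain of closed sets. This includes the double of any linear group along its intersection with an algebraic subgroup.

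\rem{(3)} The proof shows that FJ is inherited by graphs of groups with tame edge groups (Corollary \ref{cor:FJ}). To our knowledge this is new even for amalgamations over $\mZ$. The conjecture was known for graphs of groups whose {\it vertex} groups are abelian \cite{GMR} or virtually cyclic \cite{Wu}. Wu asked in \cite{Wu} about virtually abelian vertex groups, and we obtain a positive answer in $K$-theory.

\rem{(4)} The idea is to observe the tree through windows of increasing length $k$, as one does with the higher block presentations of a subshift. For each $k$ the Nil-group splits according to the periodic patterns formed by orbits of segments of length $k$. A Frobenius argument shows that a given element involves only patterns whose period is bounded {\it independently of $k$}. By compactness, a failure of the formula must then be visible along a single pseudo-axis. There it depends only on stabilizers of segments, so $G_1$ and $G_2$ have dropped out of the problem.

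\section{Proof of Main Theorem}

{\bf Claims 1--3} describe the Nil-group by directed graphs and decompose it. {\bf Claim 4} reduces the theorem to one pseudo-axis at a time, and {\bf Claims 5--8} solve the resulting local problem. We first list what we use about the Farrell-Jones conjecture.

\rem{Fact:}
\begin{enumerate}
\item[(F1)] Let $\phi:G\to\bar G$ be a homomorphism, where $\bar G$ satisfies FJ. For every $G$-CW-complex $X$ and every additive $G$-category $\A$, the projection $X\times\phi^*E_{\vc}\bar G\to X$ induces an isomorphism on $H_*^G(-;\mathbf K_\A)$. If $\phi^{-1}(V)$ satisfies FJ for all virtually cyclic $V\leq\bar G$, then so does $G$.
\item[(F2)] FJ passes to subgroups, and to directed colimits with arbitrary structure maps.
\item[(F3)] Virtually solvable groups satisfy FJ.
\item[(F4)] Groups acting on trees with virtually cyclic (possibly finite) vertex stabilizers satisfy FJ.
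\end{enumerate}
For (F1) and (F2) see \cite{BR} and \cite[Section 2.3]{BFL}; the first part of (F1) is the fibered form of the conjecture, applied to the isotropy groups of $X$. Statement (F3) is due to Wegner \cite{We}, and (F4) is \cite[Theorem A]{Wu}. By (F2) and (F3), tame groups satisfy FJ.

\vskip 10pt

Next we fix the $K$-theoretic setting; see \cite{Ke} for the language of dg categories. Let $\A$ be a small dg category over $\mZ$ with a strict $\g$-action. We care about rings and additive categories, but {\bf Claim 3} needs the extra generality. Let $\D$ be another small dg category with $\g$-action, with torsion-free morphism complexes. The crossed product $\A\langle\D\rangle$ has as objects the pairs $(a,x)$, and
$$\Hom\big((a,x),(b,y)\big)=\bigoplus_{g\in\g}\A(ga,b)\otimes\D(gx,y).$$
Let $\Phi(\D)$ be the non-connective $K$-theory spectrum of its category of perfect modules. Ordinary categories are replaced by their $\mZ$-linearizations, and sets are viewed as discrete categories. On $\g$-sets, $\Phi$ is the functor defining $H^\g_*(-;\mathbf K_\A)$; we write $H^\g(X)$ for the associated spectrum. The functor $\Phi$ commutes with filtered colimits, takes disjoint unions to sums, and is unchanged by adjoining finite sums and cones to $\D$.

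A {\it $\g$-quiver} is a directed graph $Y$ with a $\g$-action. Write $Y^0$ for its vertex set and $\cP(Y)$ for its category of directed paths, and put
$$N(Y)=\mathrm{cofiber}\big(\Phi(Y^0)\to\Phi(\cP(Y))\big),\qquad N_n(Y)=\pi_nN(Y).$$
The displayed map is split by the linear functor that sends all arrows to zero.

Recall that $\D'\to\D\to\D''$ is {\it exact} if $\Perf\D'\to\Perf\D$ is fully faithful and $\Perf\D''$ is the idempotent completion of the Verdier quotient. We use three standard properties.
\begin{enumerate}
\item[(K1)] $\Phi$ takes equivariant exact sequences to cofiber sequences. Indeed, morphisms from $x$ to $y$ in the quotient are computed by the cone of $\D(-,y)\otimes^L_{\D'}\D(x,-)\to\D(x,y)$ \cite{Dr}. Passing to crossed products replaces each such complex $Z(x,y)$ by $\bigoplus_g\A(ga,b)\otimes Z(gx,y)$. Hence exactness is preserved, and the localization theorem \cite{Sch} applies.
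\item[(K2)] Suppose that the objects of $\D$ carry an invariant integer height with finitely many values, and that no non-zero morphism lowers the height. By (K1), $\Phi(\D)$ is the sum of the values of $\Phi$ on the levels. In particular, $N(Y)\simeq0$ if the paths in $Y$ have bounded length.
\item[(K3)] For a set $\Sigma$ of arrows of a quiver $Y$, the sequence
$$\{\cone(e):e\in\Sigma\}\to\cP(Y)\to\cP(Y)[\Sigma^{-1}]$$
is exact. The quotient by the cones is the derived localization, and for generating arrows of a free category this agrees with the ordinary localization \cite{DK}.
\end{enumerate}

For a $\g$-forest $T$ and $k\geq1$, let $Y_k=Y_k(T)$ be the following quiver. Its vertices are the oriented geodesic segments of length $k$. Each oriented segment of length $k+1$ is an arrow, from its initial to its terminal subsegment of length $k$.

\claim{Claim 1}{For a $\g$-forest $T$, the map $H^\g(T)\to H^\g(\pi_0T)$ is split injective with cofiber $N(Y_1(T))$. This is natural in $\A$, and for equivariant simplicial maps that are injective on each component.}

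For any $\g$-quiver $Y$, let $\Kr(Y)$ be the category with objects $Y^0\times\{0,1\}$ and the following non-identity morphisms: one morphism $\iota_y:(y,0)\to(y,1)$ for each vertex $y$, and one morphism $(y,0)\to(y',1)$ for each arrow $y\to y'$. Inverting the $\iota_y$ gives a category equivalent to $\cP(Y)$. By (K3) we have an exact sequence
\begin{equation}\label{eq:kr}
\{\cone(\iota_y):y\in Y^0\}\longrightarrow\Kr(Y)\longrightarrow\cP(Y).
\end{equation}
Let $\Sd(T)$ have as objects the edges and vertices of $T$, with one morphism from each edge to each of its endpoints. Inverting all of these gives a groupoid equivalent to $\pi_0T$, so (K3) applies here too.

Now take $Y=Y_1(T)$. For an oriented edge $y$, let $|y|$ be the underlying edge and $o(y)$ the origin. The rule $(y,0)\mapsto|y|$, $(y,1)\mapsto o(y)$ gives a commutative square
$$\xymatrix{\Kr(Y)\ar[r]\ar[d]&\cP(Y)\ar[d]\\ \Sd(T)\ar[r]&\pi_0T,}$$
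and maps the $\iota_y$ bijectively onto the non-identity morphisms of $\Sd(T)$.

We compare the morphism complexes from the cone of $\iota_y$ to the cone of $\iota_{y'}$ in the two rows. If $y=y'$, both are the same complex $\mZ^2\to\mZ$. If there is an arrow $y\to y'$, both are $\mZ$ in degree one, generated by that arrow. If $y\neq y'$ have the same underlying edge or the same origin, the upper complex is zero and the lower one is $\mZ\xrightarrow{\cong}\mZ$. In all other cases both vanish. So the kernels of the two rows are equivalent, and $\Phi$ takes the square to a homotopy pushout.

By (K2) we may replace the left column by the sets of objects. Thus the outer rectangle in
$$\xymatrix{\Phi(Y^0\times\{0,1\})\ar[r]\ar[d]&\Phi(Y^0)\ar[r]\ar[d]&\Phi(\cP(Y))\ar[d]\\
\Phi(\mathrm{ob}\Sd(T))\ar[r]&H^\g(T)\ar[r]&H^\g(\pi_0T)}$$
is a homotopy pushout. So is the left square, because the barycentric subdivision of $T$ has $0$-cells $\mathrm{ob}\Sd(T)$ and $1$-cells $Y^0$. Hence the right square is a homotopy pushout, which proves the claim.

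\vskip 10pt

The {\it line quiver} $Y'$ of $Y$ has the arrows of $Y$ as vertices and the paths of length two as arrows. Deleting the last arrow of a path defines a map of quivers $s:Y'\to Y$. Note that $Y_{k+1}=Y_k'$. For an oriented axis $\ell\subset T$, let $\g\ell$ be the disjoint union of its translates, viewed as a $\g$-quiver.

\claim{Claim 2}{The map $s:N(Y')\to N(Y)$ is an equivalence. For $\A=R$ with trivial action, $N_n(\g\ell)\cong NK_n(RF_\ell,\alpha_\ell)$.}

Let $Y^0=U\sqcup W$ be an invariant partition. Let $\cP(Y)|_W$ be the full subcategory on $W$, and $Y|_U$ the full subquiver on $U$. A path from $x$ to a vertex of $W$ factors uniquely at its first visit to $W$. So the restriction of $\mZ\cP(Y)(x,-)$ to $\cP(Y)|_W$ is a sum of representable modules, and the derived tensor product in (K1) is the span of the paths from $x$ to $y$ that meet $W$. Therefore
$$\cP(Y)|_W\to\cP(Y)\to\cP(Y|_U)$$
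is exact, where the second functor kills $W$. If the paths in $Y|_U$ have bounded length, then (K1) and (K2) show that inclusion induces an equivalence
\begin{equation}\label{eq:del}
\mathrm{cofiber}\big(\Phi(W)\to\Phi(\cP(Y)|_W)\big)\xrightarrow{\ \simeq\ }N(Y).
\end{equation}

Let $\hat Y$ be obtained from $Y$ by inserting a midpoint in every arrow. The full subcategories of $\cP(\hat Y)$ on the old vertices and on the midpoints are $\cP(Y)$ and $\cP(Y')$. By \eqref{eq:del}, both $N(Y)$ and $N(Y')$ map to $N(\hat Y)$ by equivalences. Collapsing the first half of each arrow gives a functor $\cP(\hat Y)\to\cP(Y)$, which restricts to the identity on $\cP(Y)$ and to $s$ on $\cP(Y')$. This proves the first statement.

For the second, apply \eqref{eq:del} to $\g\ell$, with $W$ the orbit of one vertex. In each of the crossed products $R\langle W\rangle$ and $R\langle\cP(\g\ell)|_W\rangle$ all objects are isomorphic. Their endomorphism rings are $RF_\ell$ and $(RF_\ell)_{\alpha_\ell}[t_\ell]$ respectively, as required.

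\vskip 10pt

Let $O_m$ be the quiver with vertex set $\mZ/m$ and one arrow $i\to i+1$ for each $i$. Sending each vertex of $Y$ to the direct sum of its lifts to $Y\times O_m$, and each arrow to the sum of its lifts, defines the {\it Frobenius map}
$$\Fr_m:N(Y)\to N(Y\times O_m).$$
It is natural for maps of $\g$-quivers.

Put $Q=\g\backslash Y$. A {\it cycle} of length $m$ is a map $c:O_m\to Q$. It is {\it primitive} if it is not a repetition of a shorter cycle. We count primitive cycles up to rotation, and call the $\g$-quiver $Y_c=Y\times_QO_m$ the {\it piece} of $Y$ belonging to $c$.

\claim{Claim 3}{The projections induce an isomorphism $\bigoplus_cN_n(Y_c)\cong N_n(Y)$, where $c$ runs over the primitive cycles of $Q$. If $\Fr_m(x)=0$, then the components of $x$ at cycles of length $m$ vanish. Every $x\in N_n(Y)$ satisfies $\Fr_m(x)=0$ for all sufficiently large $m$.}

{\it Step 1: the components.} Let $c$ be primitive of length $m$. Define $\pi_c:N(Y)\to N(Y_c)$ as $\Fr_m$ followed by the linear functor that kills all vertices and arrows of $Y\times O_m$ outside $Y_c$. Let $d$ be primitive of length $m'$, and put $O=O_{m'}\times_QO_m$. The composite $N(Y_d)\to N(Y)\to N(Y_c)$ factors through $N(Y\times_QO)$, by taking the sum of all lifts and then projecting. It is therefore a sum over the connected components of $O$.

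As $O$ is a subquiver of $O_{m'}\times O_m$, each component is a finite directed arc, possibly a point, or a circle. Arcs contribute zero by (K2). A circle expresses that $c$ and $d$ define the same periodic path up to a shift. By primitivity, this happens only for $c=d$, and then the only circle is the diagonal, which contributes the identity. So the map in the claim is injective, and the $\pi_c$ recover the components. It remains to prove surjectivity and the last statement.

\vskip 5pt

{\it Step 2: generators in degree one.} Put $\Lambda=\A\langle\cP(Y)\rangle$. It is graded by path length, with $\Lambda_0=\A\langle Y^0\rangle$. For $M\in\Perf\Lambda_0$, let $M_\Lambda$ be the induced module. Since $M$ is compact, its endomorphism ring in the derived category is graded:
$$\End(M_\Lambda)=\bigoplus_{j\geq0}\Hom(M,M\otimes^L_{\Lambda_0}\Lambda_j).$$
We show that every element of $N_1(Y)$ is of the form $\pm[1-f]$, with $f\in\End(M_\Lambda)$ nilpotent and of degree one.

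Let $x\in K_1(\Lambda)$, and let $\partial$ be the boundary map for the crossed products of \eqref{eq:kr}. Every class in $K_0$ of a triangulated category is the class of an object. So $\partial x=[B]$ for a perfect $\A\langle\Kr(Y)\rangle$-module $B$ that becomes zero over $\Lambda$. Write $M(i)$ for the module induced from $M$ along $Y^0\times\{i\}\to\Kr(Y)$. There are no morphisms from level $1$ to level $0$, so $B$ is the cone of a map $M(0)\to M'(1)$ with $M,M'\in\Perf\Lambda_0$. Such a map has the form $u-f$, with $u:M\to M'$ of degree zero and $f$ of degree one.

Over $\Lambda$ the map $u-f$ is invertible. Reducing modulo positive degrees shows that $u$ is invertible, so we may assume $M'=M$ and $u=1$. The inverse of $1-f$ has component $f^j$ in degree $j$, so $f$ is nilpotent.

Let $B_0$ be the cone of $\iota:M(0)\to M(1)$. For two parallel maps $\alpha,\beta$ that become invertible in a Verdier quotient, the boundary of $[\beta^{-1}\alpha]$ is, up to a universal sign, $[\cone\alpha]-[\cone\beta]$. Thus $\pm\partial[1-f]=[B]-[B_0]$. By exactness, the image $(-[M],[M])$ of $[B]$ in $K_0(\A\langle\Kr(Y)\rangle)=K_0(\Lambda_0)^2$ vanishes. So $[M]=0$, and then $[B_0]=0$ because $B_0$ is an exact functor of $M$. Hence $x\mp[1-f]$ comes from $K_1(\A\langle\Kr(Y)\rangle)=K_1(\Lambda_0)^2$, and vanishes in $N_1(Y)$.

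\vskip 5pt

{\it Step 3: the claim in degree one.} Let $f$ be as above, with $f^\nu=0$. The Frobenius functor sends $f$ to a cyclic matrix with entries $f_i:M_i\to M_{i+1}$, $i\in\mZ/m$, where $M_i$ is a copy of $M$ placed over $i$. Elementary row and column operations give $\Fr_m[1-f]=[1-f_{m-1}\cdots f_0]$. Paths of length $m$ in $Y\times O_m$ that start over $0$ correspond bijectively to paths of length $m$ in $Y$, and under this correspondence $f_{m-1}\cdots f_0$ is $f^m$. So $\Fr_m[1-f]=0$ for $m\geq\nu$.

The grading of $\Lambda$ refines to a grading by paths in $Q$. Accordingly we have finite sums $M=\bigoplus_qM_q$ and $f=\sum_ef_e$, over vertices and arrows of $Q$. Order the finitely many arrows that occur. Every word in them is uniquely a non-increasing product of Lyndon words, and Lyndon words are not proper powers \cite[Section 5.1]{Lo}. Let $f_w$ be the product of the $f_e$ along a word $w$. It is a homogeneous component of $f^{|w|}$, so it vanishes for $|w|\geq\nu$. Unique factorization gives $(1-f)^{-1}=\prod(1-f_w)^{-1}$, the product being taken in decreasing order over the Lyndon words of length less than $\nu$. Hence
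$$[1-f]=\sum_w[1-f_w].$$
If $w$ is not a path, then $f_w=0$. If $w$ is a path with distinct endpoints, then $1-f_w$ is an elementary matrix. Otherwise $w$ is a primitive cycle, based at a vertex $q$. The paths in $Y_w$ that start and end over $0$ correspond bijectively to the paths in $Y$ lying over powers of $w$. So $f_w$ lifts to a nilpotent endomorphism, over $\A\langle\cP(Y_w)\rangle$, of the module induced from $M_q$. Thus $[1-f_w]$ comes from $N_1(Y_w)$. This proves the claim for $n=1$ and all $\A$.

\vskip 5pt

{\it Step 4: other degrees.} Surjectivity and the last statement of the claim pass to natural retracts. Replacing $\A$ by $\A\otimes\B$, with trivial action on $\B$, tensors every crossed product with $\B$. So it suffices to find dg categories $\B_\pm$ such that $K_{n\pm1}(\cC)$ is a retract of $K_n(\cC\otimes\B_\pm)$, naturally in the dg category $\cC$. We can take $\B_-=\mZ[z,z^{-1}]$, by {\bf Claim 1} for $\mZ$ acting on a line.

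For $\B_+$, let $\mathcal G$ have the integers as objects, with $\mathcal G(i,j)$ the part of degree $j-i$ of $\mZ[a,b]/(ab)$. Inverting the central element $a+b$ turns this ring into $\mZ[a^{\pm1}]\times\mZ[b^{\pm1}]$, and turns $\mathcal G$ into a category equivalent to the ring $\mZ\times\mZ$. So there is an exact sequence $\B_+\to\mathcal G\to\mZ\times\mZ$, where $\B_+$ consists of the cones of the maps $a+b:i\to i+1$. By (K2) and a filtered colimit, $K_n(\cC\otimes\mathcal G)=\bigoplus_\mZ K_n(\cC)$. This group maps to $K_n(\cC)^2$ by the sum followed by the diagonal. We obtain
$$0\to K_{n+1}(\cC)\to K_n(\cC\otimes\B_+)\to\ker\Big(\bigoplus_\mZ K_n(\cC)\to K_n(\cC)\Big)\to0.$$
Tensoring with the cones gives a map $\bigoplus_\mZ K_n(\cC)\to K_n(\cC\otimes\B_+)$ whose composite to the right-hand term is an isomorphism. So the sequence splits naturally, and {\bf Claim 3} is proved.

\vskip 10pt

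From now on the coefficients are additive categories, and our $\g$-quivers have no closed directed paths. An {\it axis} of a $\g$-quiver $Y$ is a bi-infinite directed path that is translated non-trivially by some element of $\g$. Let $\Ax(Y)$ be the disjoint union of all axes. We call $Y$ {\it axial} if
$$N(\Ax(Y))\to N(Y)$$
is an equivalence for every additive $\g$-category $\A$. We have $\Ax(Y_1(T))\cong\coprod_{\ell\in\cL}\g\ell$. So by {\bf Claims 1} and {\bf 2}, the formula in the Main Theorem holds whenever $Y_1(T)$ is axial.

The map $\Ax(Y')\to\Ax(Y)$ is an isomorphism. So is $\coprod_c\Ax(Y_c)\to\Ax(Y)$: the image of an axis in $Q$ is periodic, so it winds around exactly one primitive cycle $c$, and the axis has exactly one lift to $Y_c$. With {\bf Claims 2} and {\bf 3} this gives:
\begin{enumerate}
\item[(A1)] $Y'$ is axial if and only if $Y$ is.
\item[(A2)] $Y$ is axial if and only if all its pieces are.
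\item[(A3)] An invariant subquiver of an axial quiver $Y$ is axial, since its pieces are pieces of $Y$.
\end{enumerate}

Put $Q_k=\g\backslash Y_k(T)$. Let $\ell$ be a pseudo-axis of period $p$, with vertices numbered by $\mZ$. The segments $\ell[i,i+k]$ trace out a $p$-periodic path in $Q_k$, which winds around a primitive cycle $c_k(\ell)$. Let $Z_k(\ell)$ be the corresponding piece of $Y_k$. The length of $c_k(\ell)$ divides $p$ and divides the length of $c_{k+1}(\ell)$. Every segment of $\ell$ can be slid by the eventual value of this length, so that value is $p$.

\claim{Claim 4}{Suppose that for every pseudo-axis $\ell$ there is a $k$ such that $Z_k(\ell)$ is axial. Then $Y_1(T)$ is axial.}

Fix $\A$ and $n$. For each $k$, the map $N_n(\Ax(Y_1))\to N_n(Y_1)$ is isomorphic to the direct sum of the corresponding maps for the pieces of $Y_k$. Its source is $\bigoplus_{\ell\in\cL}N_n(\g\ell)$, and the summand of $\ell$ belongs to the piece $Z_k(\ell)$. Every axis is a pseudo-axis, so for each $\ell$ we can choose $k$ with $Z_k(\ell)$ axial. An element of the kernel therefore has zero component at each $\ell$. This proves injectivity.

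Suppose that $x\in N_n(Y_1)$ is not in the image, and let $x_k\in N_n(Y_k)$ correspond to $x$ under {\bf Claim 2}. Let $\Omega_k$ be the set of primitive cycles $c$ of $Q_k$ for which the $c$-component of $x_k$ does not come from $N_n(\Ax((Y_k)_c))$. Each $\Omega_k$ is finite and non-empty. The map $s:Q_{k+1}\to Q_k$ wraps a primitive cycle $c'$ some number of times around a primitive cycle $c$, and $s$ lifts to a map $(Y_{k+1})_{c'}\to(Y_k)_c$. Since $s$ induces an isomorphism on the cokernels in question, $c'\in\Omega_{k+1}$ implies $c\in\Omega_k$. By K\"onig's lemma there are $c_k\in\Omega_k$, $k\geq1$, such that $c_{k+1}$ wraps around $c_k$.

The lengths of the $c_k$ are bounded. To see this, choose $\nu$ with $\Fr_m(x)=0$ for all $m\geq\nu$. The quiver $Y_{k+1}\times O_m$ is the line quiver of $Y_k\times O_m$, so $N_n(Y_k\times O_m)\to N_n(Y_1\times O_m)$ is an isomorphism. It sends $\Fr_m(x_k)$ to $\Fr_m(x)$. Hence $\Fr_m(x_k)=0$ for all $k$ and all $m\geq\nu$, and by {\bf Claim 3} every $c_k$ has length less than $\nu$.

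Thus for $k\geq k_0$ the $c_k$ all have the same length $p$, and after rotating them we have $s\circ c_{k+1}=c_k$. The vertices $c_k(i)$, $i\in\mZ/p$, are orbits of segments of length $k$. The orbit $c_{k+1}(i)$, viewed as an arrow of $Q_k$, is the arrow of $c_k$ from $c_k(i)$ to $c_k(i+1)$. So deleting the last edge of a segment in $c_{k+1}(i)$ leaves a segment in $c_k(i)$, and deleting the first edge leaves one in $c_k(i+1)$. Since $c_k(i)$ is a single orbit, each of its segments extends, by one edge at each end, to a segment in $c_{k+2}(i-1)$.

Repeating this extension produces a line $\ell$ with $\ell[i,i+k]\in c_k(i)$ for all $i\in\mZ$ and $k\geq k_0$. This line is a pseudo-axis, and $c_k(\ell)=c_k\in\Omega_k$ for every $k$. So no $Z_k(\ell)$ is axial, contrary to our assumption. This proves the claim.

\claim{Claim 5}{If the action of $\g$ on $T$ factors through a group satisfying FJ, then $Y_1(T)$ is axial. Conversely, if $Y_1(T)$ is axial and the stabilizers of all vertices and all unoriented axes satisfy FJ, then $\g$ satisfies FJ.}

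Let $L$ be the disjoint union of the unoriented axes, and let $X$ be the homotopy pushout of $\pi_0L\leftarrow L\to T$. Thus $X$ is $T$ with a cone attached along each axis. We have $Y_1(L)=\Ax(Y_1(T))$. By {\bf Claim 1}, applied to $L\to T$, the map $N(\Ax(Y_1))\to N(Y_1)$ is the map from the cofiber of $H^\g(T)\to H^\g(X)$ to the cofiber of $H^\g(T)\to H^\g(*)$. So $Y_1(T)$ is axial exactly when $H^\g(X)\to H^\g(*)$ is an equivalence for all $\A$.

We check that $X^V$ is contractible for every virtually cyclic $V\leq\g$. If $V$ fixes a point of $T$, then $T^V$ is contractible. Moreover $V$ fixes the projection of that point to any invariant line, so $L^V\to(\pi_0L)^V$ is a homotopy equivalence, and $X^V\simeq T^V$. If $V$ fixes no point, it contains a hyperbolic element generating a normal subgroup. The axis of that element is the only $V$-invariant line, and $X^V$ is its cone point.

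Suppose the action factors through a quotient $\bar\g$ satisfying FJ, and put $\mathcal E=E_{\vc}\bar\g$. In the square
$$\xymatrix{X\times\mathcal E\ar[r]\ar[d]&\mathcal E\ar[d]\\X\ar[r]&{*}}$$
the top map is an equivariant homotopy equivalence, by the previous paragraph applied to $\bar\g$. The vertical maps are $H^\g$-equivalences by (F1). Hence so is the bottom map.

For the converse, use the same square with $\mathcal E=E_{\vc}\g$. The top and bottom maps are $H^\g$-equivalences. So is the left one, because all isotropy groups of $X$ satisfy FJ. Hence so is the right one, and the claim follows.

\vskip 10pt

We now turn to the local problem. Fix a pseudo-axis $\ell$ of period $p$, a segment $\sigma\subset\ell$, and a normal subgroup $C$ of $S_\sigma$ contained in $\g_\sigma$. Then $C$ fixes $\ell$ pointwise. Indeed, given $j\in\mZ$, take $g$ sliding a sufficiently long segment around $\sigma$ by $p$. Then $g\in S_\sigma$, and $C=g^jCg^{-j}$ fixes $g^j\sigma$, which is $\sigma$ shifted by $jp$. In particular, we may enlarge $\sigma$ while keeping $C$.

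Take $k$ so large that $c_k(\ell)$ has length $p$ and that, after renumbering the vertices of $\ell$, we have $\sigma\subset\ell[p,k]$. For $0\leq i\leq p$, let $\g_i$ be the pointwise stabilizer of $\ell[i,i+k]$, so that $C\leq\g_i\leq\g_\sigma$. Choose $t$ sliding $\ell[0,k]$ to $\ell[p,p+k]$; then $t\in S_\sigma$. Form the circle of groups with vertex groups $\g_i$ and edge groups $\g_i\cap\g_{i+1}$, in which $\g_0$ is identified with $\g_p$ through conjugation by $t$. Let $E$ be its fundamental group. The subgroup $C$ is normal in $E$, and $E/C$ is the fundamental group of the circle obtained by dividing all these groups by $C$. The natural map $E\to\g$ need not be injective.

\claim{Claim 6}{If $E/C$ or $S_\sigma/C$ satisfies FJ, then $Z_k(\ell)$ is axial.}

Write $Z=Z_k(\ell)$. Its quotient by $\g$ is $O_p$, and the path through the vertices $(\ell[i,i+k],i)$, $0\leq i\leq p$, maps once around this quotient. Let $Z^\circ$ be the component containing that path. By Bass-Serre theory \cite{Se}, its stabilizer is $\g^\circ=\langle\g_0,\ldots,\g_p,t\rangle\leq S_\sigma$, and $Z=\g\times_{\g^\circ}Z^\circ$. Moreover, the universal cover $\tilde Z$ of $Z^\circ$ is the Bass-Serre tree of $E$, and the kernel of $E\to\g^\circ$ is the group of deck transformations.

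An element that translates a line in $Z^\circ$ lies in $\g^\circ$, and each lift of the line is translated by a lift of the element. Hence $\Ax(Z)=\g\times_{\g^\circ}\Ax(Z^\circ)$, and $\Ax(Z^\circ)$ is the quotient of $\Ax(\tilde Z)$ by the free action of the deck group.

Given a $\g$-category $\A$, pull it back to $\g^\circ$ and to $E$. Consider the functors
$$\A\langle\cP(\tilde Z)\rangle\to\A\langle\cP(Z^\circ)\rangle\to\A\langle\cP(Z)\rangle,$$
where the crossed products are formed with $E$, $\g^\circ$ and $\g$ respectively. The first is an equivalence by unique path lifting, and the second because $Z$ is induced from $Z^\circ$. The same holds for the vertex sets and for the quivers $\Ax(-)$. So it suffices to show that $\tilde Z$ is axial for $E$, or that $Z^\circ$ is axial for $\g^\circ$.

Suppose $E/C$ satisfies FJ. The group $C$ acts trivially on the tree $\tilde Z$, so $Y_1(\tilde Z)$ is axial by {\bf Claim 5}. It contains the line quiver of $\tilde Z$ as the invariant subquiver of positively oriented segments. By (A3) and (A1), $\tilde Z$ is axial.

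Suppose $S_\sigma/C$ satisfies FJ. The group $\g^\circ$ acts on the subtree $T^C\supset\ell$ through $\g^\circ/C$, which satisfies FJ. By {\bf Claim 5} and (A1), $Y_k(T^C)$ is axial for $\g^\circ$. The cycle $O_p=\g^\circ\backslash Z^\circ\to\g^\circ\backslash Y_k(T^C)$ is primitive, since its image $c_k(\ell)$ is, and its piece is $Z^\circ$. So $Z^\circ$ is axial by (A2).

\claim{Claim 7}{If $\g_\sigma/C$ is virtually solvable and equationally Noetherian, then after enlarging $\sigma$ the group $E/C$ satisfies FJ.}

We begin with two remarks on an equationally Noetherian group $B$. First, centralizers of subsets of $B$ are solution sets, so they satisfy the descending chain condition. Taking centralizers is an order-reversing involution on them, so they also satisfy the ascending chain condition. Second, subgroups of $B$ are equationally Noetherian, and so is the quotient by a normal centralizer $\Cent_B(D)$. Indeed, an equation $w=1$ in that quotient amounts to the system $[w,d]=1$, $d\in D$, in $B$.

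For a non-trivial solvable group $B$, let $D(B)$ be the last non-trivial term of the derived series, and put $A(B)=\Cent_B(\Cent_B(D(B)))$. Put $A(1)=1$. Since $D(B)$ is abelian, $A(B)$ is an abelian characteristic subgroup containing $D(B)$. For a virtually solvable group $P$, let $\Rad P$ be the largest solvable normal subgroup, which has finite index. Define characteristic subgroups by
$$A_0(P)=1,\qquad A_{j+1}(P)/A_j(P)=A\big(\Rad P/A_j(P)\big).$$
Then $A_r(P)=\Rad P$ when $r$ is at least the derived length of $\Rad P$.

For segments $\sigma\subset\tau\subset\ell$, put $P_\tau=\g_\tau/C$. These groups decrease as $\tau$ grows. We show that, after enlarging $\sigma$,
\begin{equation}\label{eq:comp}
A_j(P_\tau)=P_\tau\cap A_j(P_\sigma)\qquad\text{for all $j$ and all $\tau\supset\sigma$.}
\end{equation}
For $\tau\subset\tau'$ we have $P_{\tau'}\cap\Rad P_\tau\leq\Rad P_{\tau'}$, and so
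$$[P_{\tau'}:\Rad P_{\tau'}]\leq[P_{\tau'}:P_{\tau'}\cap\Rad P_\tau]\leq[P_\tau:\Rad P_\tau].$$
Enlarge $\sigma$ to make the index of the radical minimal. Then $\Rad P_\tau=P_\tau\cap\Rad P_\sigma$ for all $\tau$. Let $r$ be the derived length of $\Rad P_\sigma$. Identities of this kind survive further enlargement of $\sigma$, so we can establish \eqref{eq:comp} for $j\leq r$ by induction.

If \eqref{eq:comp} holds for $j$, the groups $B_\tau=\Rad P_\tau/A_j(P_\tau)$ form a decreasing family of subgroups of the equationally Noetherian group $B=B_\sigma$. Their derived length is eventually constant, and we may assume it is not zero. From then on the $D(B_\tau)$ decrease, so $\Cent_B(D(B_\tau))$ increases and is eventually a fixed subgroup $I$. Likewise $\Cent_B(B_\tau\cap I)$ is eventually a fixed subgroup $J$. Hence $A(B_\tau)=B_\tau\cap J$ for all large $\tau$. Enlarging $\sigma$ once more gives \eqref{eq:comp} for $j+1$.

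Now form $E$ using this $\sigma$. Each vertex and edge group in the circle defining $E/C$ is some $P_\tau$. Divide each of them by $A_j(P_\tau)$. By \eqref{eq:comp}, and because $A_j$ is preserved by isomorphisms, the edge maps remain well defined and injective. Let $E_j$ be the fundamental group of the resulting circle of groups, and $T_j$ its Bass-Serre tree. Then $E_0=E/C$. The group $E_r$ has finite vertex groups, so it satisfies FJ by (F4).

Suppose $E_{j+1}$ satisfies FJ, and let $U$ be the kernel of $E_j\to E_{j+1}$. The vertex stabilizers of $U$ in $T_j$ are conjugates of the abelian groups $A_{j+1}(P_\tau)/A_j(P_\tau)$, and they generate $U$. So $U\backslash T_j$ is a tree \cite[I.5.4]{Se}, and $U$ is the fundamental group of a tree of abelian groups. Pushouts of injections of abelian groups are injective, so these vertex groups embed in $U/[U,U]$. Hence $[U,U]$ acts freely on $T_j$.

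The group $E_j/[U,U]$ maps onto $E_{j+1}$ with abelian kernel, so it satisfies FJ by (F1) and (F3). If $V\leq E_j/[U,U]$ is virtually cyclic, its preimage in $E_j$ acts on $T_j$ with stabilizers that embed in $V$. By (F4) and (F1), $E_j$ satisfies FJ. Descending induction on $j$ proves the claim.

\claim{Claim 8}{If a group $G$ acts on a tree with tame edge stabilizers, and with vertex stabilizers satisfying FJ, then $G$ satisfies FJ.}

Write $G$ as the fundamental group of a graph of groups. Keep the vertex groups, and replace each edge group by a finitely generated subgroup. The resulting fundamental groups form a directed system with colimit $G$. By (F2) we may therefore assume that the edge stabilizers are virtually solvable and equationally Noetherian.

Apply {\bf Claims 7} and {\bf 6} to each pseudo-axis, with $C=1$. By {\bf Claim 4}, the quiver $Y_1$ of the tree is axial. The stabilizer of an unoriented axis maps onto $\mZ$ or $D_\infty$ with virtually solvable kernel, so it is virtually solvable. Now (F3) and {\bf Claim 5} show that $G$ satisfies FJ.

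\vskip 10pt

We can now finish the proof. Let $\ell$ be a pseudo-axis, with $\sigma$ and $C$ as in the Main Theorem. Under (a), $E/C$ is the fundamental group of a circle of tame groups, so it satisfies FJ by {\bf Claim 8}. Under (b), $S_\sigma/C$ satisfies FJ. In both cases {\bf Claim 6} shows that $Z_k(\ell)$ is axial for large $k$. By {\bf Claim 4}, $Y_1(T)$ is axial, and {\bf Claims 1} and {\bf 2} give the formula.

It remains to check the three special cases. In cases (1) and (3), take $\sigma$ to be an edge and $C=1$. In case (2), choose $\sigma\subset\ell$ such that $\g_\sigma$ fixes $\ell$, and let $t$ slide $\sigma$ by the period. If $t'$ slides a larger segment $\tau$ by the period, then $t^{-1}t'\in\g_\sigma$ fixes $\ell$, so $t$ slides $\tau$ as well. Hence $t$ translates $\ell$ and normalizes its pointwise stabilizer $\g_\sigma$. So (a) holds with $C=\g_\sigma$. The Main Theorem is proved. \qed

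\vskip 5pt

\rem{Remark:} Several ingredients are versions of earlier results, reproved because we need coefficients and explicit natural maps. {\bf Claim 1} is Waldhausen's theorem \cite{W}; for categorical treatments see \cite{LT} and \cite{KK}. The first part of {\bf Claim 2} corresponds to the Nil-Nil theorem of \cite{DKR} and to \cite[Theorem 4]{V}, and the decomposition in {\bf Claim 3} corresponds to \cite[Theorem 5]{V}. Vogel combined those two theorems to obtain new vanishing results for Whitehead groups. In the proof of {\bf Claim 3}, Step 2 is a derived form of Higman's trick, the vanishing of high Frobenius maps goes back to Farrell \cite{F}, and Step 4 is modeled on Grayson's binary complexes \cite{Gr}. Coning off axes as in {\bf Claim 5} is a familiar device; compare \cite[Section 10]{BFJR} and \cite{LO}. The final induction in {\bf Claim 7} follows the method of \cite{GMR} and \cite{Wu}. The new steps are the localization at pseudo-axes in {\bf Claims 4} and {\bf 6}, and its combination with the stabilization \eqref{eq:comp}.

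\section{Concluding Remarks}

We record some consequences, beginning with the simplest amalgamations that can fail to be acylindrical.

\begin{Cor}
Let $\g=G_1*_HG_2$, with $H$ infinite cyclic and $G_1,G_2$ arbitrary. For every ring $R$ and every $n$, the group $Nil^W_n(RH;R[G_1-H],R[G_2-H])$ is a direct sum of copies of
$$NK_n(R),\qquad NK_n(R[z^{\pm1}]),\qquad NK_n(R[z^{\pm1}],\,z\mapsto z^{-1}).$$
\end{Cor}

\begin{proof}
Case (1) of the Main Theorem applies. Each $F_\ell$ is conjugate into $H$, so it is trivial or infinite cyclic, and $\alpha_\ell$ is the identity or the inversion.
\end{proof}

Because the proof allows coefficients, it also gives inheritance properties for the Farrell-Jones conjecture.

\begin{Cor}\label{cor:FJ}
Let $\g$ act on a tree with vertex stabilizers satisfying FJ. Then $\g$ satisfies FJ in each of the following cases:
\begin{enumerate}
\item the edge stabilizers are tame;
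\item the action satisfies the hypothesis of the Main Theorem, and the stabilizers of unoriented axes satisfy FJ.
\end{enumerate}
In particular, FJ holds for the fundamental group of any graph of virtually abelian, virtually nilpotent, virtually polycyclic, or metabelian groups.
\end{Cor}

\begin{proof}
The first case is {\bf Claim 8}. In the second case we showed that $Y_1(T)$ is axial, so {\bf Claim 5} applies. The last statement follows from the first case, since tame groups satisfy FJ.
\end{proof}

\begin{Cor}
If $G$ has a tame normal subgroup $M$ such that $G/M$ satisfies FJ, then $G$ satisfies FJ. This applies, for instance, when $M$ is locally nilpotent or locally virtually polycyclic.
\end{Cor}

\begin{proof}
A virtually cyclic subgroup of $G/M$ acts on a point or a line with finite stabilizers. Its preimage in $G$ acts with stabilizers that are finite extensions of $M$, and hence tame. Apply Corollary \ref{cor:FJ} and (F1).
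\end{proof}

We have not proved the splitting formula for all amalgamations, and we do not know whether it always holds. By case (3), a counterexample would be a counterexample to FJ. We also make no claim about $L$-theory, which Knopf's geometric method does cover in the acylindrical case.

\end{document}
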